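\documentclass[final,5p,times,twocolumn,numbers]{elsarticle}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\newcommand{\pd}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\K}{\mathrm{K}}
\DeclareMathOperator{\arsinh}{arsinh}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{frontmatter}
\title{Bounded curvature and finitely many resonance windows\\ for kink collisions in a two-dimensional gravity model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analytically study kink-antikink collisions of the self-gravitating $\phi^4$ model in the two-dimensional dilaton gravity of Mann et al. Recent simulations found that the Ricci scalar stays finite and that the conformal factor decays as $t^{-2}$. We prove the following alternative for every coupling $\kappa>0$ and every initial velocity. Either the solution reaches infinite proper time within a finite conformal time, or it exists for all conformal times with uniformly bounded curvature, although the potential is unbounded below. For an explicit family of exact initial data, the second case holds at all velocities when $\kappa\le0.5$ and the half-separation is at most five kink widths, and at high velocities for every $\kappa$. The spacetime then lasts a finite proper time, and the $t^{-2}$ law holds with a coefficient fixed by the flux through the horizon. We further prove that the final value of the scalar field is an analytic function of the velocity, up to and including the speed of light. Thus the number of bounces is uniformly bounded and there are only finitely many escape windows. Above an upper velocity the kinks never re-emerge, and the field freezes away from both vacua.
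\end{abstract}
\end{frontmatter}

\section{Introduction}
Kinks are the simplest topological defects, and their collisions serve as a model for those of domain walls and thick branes. In the flat $\phi^4$ theory, a kink and an antikink separate again if their speed exceeds a critical value. Below it, they escape only in a nested sequence of resonance windows, which forms a fractal pattern~\cite{Campbell1983,Anninos1991}. Simulations show that windows are suppressed when the shape mode of the kink can leak energy~\cite{Dorey2018,Campos2020}. At very high speeds, the two profiles pass through each other almost freely for a short time~\cite{Giblin2010,Amin2013}.

Gravity adds the question of what happens to spacetime itself. A single wall between Minkowski and anti-de Sitter (AdS) vacua already has a Cauchy horizon at finite affine distance~\cite{Cvetic1993}. In five dimensions, simulated collisions of such walls typically end in a curvature singularity~\cite{Takamizu2006,Takamizu2007}, which has been identified as a big crunch~\cite{Omotani2011}.

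The two-dimensional gravity of Mann, Morsink, Sikkema and Steele (MMSS)~\cite{Mann1991} has exact kink solutions of the same type~\cite{Zhong2021}. He and Zhong~\cite{He2026} simulated their collisions for couplings $\kappa\le0.5$, velocities $v\le0.5$ and half-separation $z_0=5$. They found narrower resonance windows, a decreasing conformal factor and no sign of a singularity, and they left the reason for the last finding open. He, Zhong and Zengino\u{g}lu~\cite{He2026b} then reached late times with a hyperboloidal method. In their simulations the curvature again stays finite, and the central conformal factor decays as $t^{-2}$. They inferred that the conformal chart may cover only a finite proper time.

These findings are numerical, and one may ask whether they survive at stronger coupling or higher speed. The potential tends to $-\infty$ like $-\phi^6$, so the usual energy bound is not available. In this work we prove the boundedness of the curvature, the $t^{-2}$ law and the finiteness of the proper time for every collision that exists for all conformal times, with no restriction on $\kappa$ or $v$. We also construct exact initial data and give an explicit condition for such global existence, which covers the whole parameter range of Ref.~\cite{He2026}. Finally, we show that gravity removes the fractal structure of the windows and ends the escape regime at high velocity.

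Section~\ref{model} sets up the equations and the initial data and proves the basic estimate. Section~\ref{result} contains the results on the geometry and on the scattering. Section~\ref{conclusion} gives our conclusions. Lengths are measured in units of the kink width.

\section{The model and analytical methods}
\label{model}

\subsection{Static kink solution}
The action is
\begin{equation}
S=\frac1\kappa\int\dd^2x\sqrt{-g}\Big[\varphi R-\frac12(\pd\varphi)^2-\frac\kappa2(\pd\phi)^2-\kappa V\Big],
\end{equation}
with dilaton $\varphi$, coupling $\kappa>0$ and potential
\begin{equation}
V=\frac12W_\phi^2-\frac\kappa8W^2,\qquad W=-\frac13(1-\phi)^2(2+\phi).
\end{equation}
For the metric $-\ee^{2A}\dd t^2+\dd x^2$ and $\varphi=2A$, the kink is~\cite{Zhong2021,He2026}
\begin{equation}
\phi_\K=\tanh x,\quad A_\K=-\frac\kappa6\Big[\ln\cosh x+\frac14\tanh^2x-x\Big].
\end{equation}
We regard $\phi_\K$ and $r_\K=\ee^{-A_\K}$ as functions of the conformal coordinate $\zeta=\int_0^x\ee^{-A_\K}\dd x$. They obey
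\begin{equation}\label{bps}
\frac{\dd\phi_\K}{\dd\zeta}=\frac{W_\phi(\phi_\K)}{r_\K},\qquad
\frac{\dd r_\K}{\dd\zeta}=\frac\kappa4W(\phi_\K)\in(-k,0),
\end{equation}
where $k=\kappa/3$. On the AdS$_2$ side, $\zeta\to-\infty$, we have $r_\K\sim k|\zeta|$. On the Minkowski side, $r_\K$ decreases to $\ee^{-A_{\rm M}}$, with $A_{\rm M}=\frac\kappa6(\ln2-\frac14)$.

\subsection{Dynamical and constraint equations}
We use the setting of Ref.~\cite{He2026}, namely $\dd s^2=\ee^{2A}(-\dd t^2+\dd z^2)$ and $\varphi=2A$. The dynamical equations are
\begin{equation}
\ddot A-A''=\frac\kappa2\ee^{2A}V,\qquad \ddot\phi-\phi''=-\ee^{2A}V_\phi,
\end{equation}
and the constraints are
\begin{align}
\mathcal M&\equiv4(\dot A'-\dot AA')+\kappa\dot\phi\phi'=0,\\
\mathcal H&\equiv\dot A^2+A'^2-2A''-\frac\kappa4\big(2\ee^{2A}V+\phi'^2+\dot\phi^2\big)=0.
\end{align}
The Ricci scalar, which determines the whole Riemann tensor, is $R=\kappa V(\phi)$. A bound on $\phi$ therefore bounds the curvature.

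Let
\begin{equation}
u=t-z,\quad w=t+z,\quad r=\ee^{\sigma}=\ee^{-A},\quad \Psi=(\sigma,\phi).
\end{equation}
Then $\dd s^2=-\dd u\,\dd w/r^2$, and the dynamical equations read
\begin{equation}\label{wave}
\Psi_{uw}=\ee^{-2\sigma}N(\phi),\qquad N=-\Big(\frac\kappa8V,\ \frac14V_\phi\Big).
\end{equation}

We allow initial data for which $\phi,\dot\phi,A,A',\dot A$ are continuous and piecewise smooth, with finitely many break points, and we read Eq.~\eqref{wave} in d'Alembert's integral form. Picard iteration gives a unique continuous solution, which respects domains of dependence and can be continued as long as $\Psi$ stays bounded. It satisfies
\begin{equation}
\Psi_w(u,w)=\Psi_w(-w,w)+\int_{-w}^u\ee^{-2\sigma}N\,\dd u'.
\end{equation}
Hence $\sigma_w$ is continuous, while $\phi_w$ and $\sigma_{ww}$ can jump only across the lines of constant $w$ through the break points. The same holds with $u$ and $w$ exchanged.

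Away from these lines, Eq.~\eqref{wave} gives
\begin{equation}
\pd_u\Big(\sigma_{ww}+\sigma_w^2-\frac\kappa4\phi_w^2\Big)=0.
\end{equation}
The bracket equals $(2\mathcal H-\mathcal M)/8$, and its mirror image equals $(2\mathcal H+\mathcal M)/8$. The constraints are thus preserved, and they are equivalent to
\begin{equation}\label{null}
r_{ww}=\frac\kappa4\phi_w^2\,r,\qquad r_{uu}=\frac\kappa4\phi_u^2\,r.
\end{equation}
These are the Raychaudhuri equations of the model. They show that \emph{$r$ is convex along every null line}.

The system has the M\"obius symmetry familiar from Liouville theory. For $w>0$, put
\begin{equation}\label{mobius}
X=-1/w,\qquad \tilde r=r/w.
\end{equation}
Since $\pd_X=w^2\pd_w$ and $\tilde r_{XX}=w^3r_{ww}$, the pair $(\tilde r,\phi)$ satisfies Eqs.~\eqref{wave} and \eqref{null} in the coordinates $(u,X)$. It describes the same metric, and $w=\infty$ has moved to $X=0$. The same transformation can be applied to $u$.

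\subsection{Initial data}
\label{data}
Let $0\le v<1$ and $\gamma=(1-v^2)^{-1/2}$. Evaluating $(r_\K,\phi_\K)$ at
\begin{equation}\label{boost}
\zeta=\gamma(z_0\pm z-vt)
\end{equation}
gives an exact moving kink (upper sign) or antikink (lower sign). By \emph{collision data} we mean any solution of the constraints that agrees with this kink for $z\le-b$ and with this antikink for $z\ge b$, for some $b>0$. The solution then equals the kink for $w\le-b$ and the antikink for $u\le-b$, so no boundary conditions are needed.

The superposition used in Ref.~\cite{He2026} satisfies the constraints only approximately. To obtain exact data, take profiles $\bar r,\bar\phi$ depending on $y=\gamma z$, and set at $t=0$
\begin{equation}\label{ansatz}
\begin{aligned}
r&=\bar r(y),&\dot r&=-\frac\kappa4\gamma v\,W(\bar\phi),\\
\phi&=\bar\phi(y),&\dot\phi&=-\gamma v\,W_\phi(\bar\phi)/\bar r.
\end{aligned}
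\end{equation}
Then $r\mathcal M=-4\dot r'+\kappa r\dot\phi\phi'$ vanishes identically. Moreover,
\begin{equation*}
r^2\mathcal H=2rr''-r'^2+\dot r^2-\frac\kappa4r^2(\phi'^2+\dot\phi^2)-\frac\kappa2V
\end{equation*}
and $\dot r^2-\frac\kappa4r^2\dot\phi^2=-\frac\kappa2\gamma^2v^2V$. The Hamiltonian constraint therefore becomes
\begin{equation}\label{reduced}
2\bar r\bar r_{yy}-\bar r_y^2=\frac\kappa4\bar r^2\bar\phi_y^2+\frac\kappa2V(\bar\phi),
\end{equation}
which does not contain $v$.

We solve Eq.~\eqref{reduced} by cutting off the two inner tails and joining them with a plateau. Choose $\zeta_1\ge0$ such that $V(\phi_1)>0$, where $\phi_1=\phi_\K(\zeta_1)$. This holds for all large $\zeta_1$. Put $r_1=r_\K(\zeta_1)$ and
\begin{equation}
j=\frac\kappa4|W(\phi_1)|,\quad \beta=\frac{2r_1|W(\phi_1)|}{W_\phi(\phi_1)^2},\quad \zeta_0=\zeta_1+\beta .
\end{equation}
The profiles are
\begin{equation}\label{profile}
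(\bar r,\bar\phi)=
\begin{cases}
(r_\K,\phi_\K)(\zeta_0-|y|),&|y|\ge\beta,\\[2pt]
\big(r_1-\frac{j}{2\beta}(\beta^2-y^2),\ \phi_1\big),&|y|\le\beta.
\end{cases}
\end{equation}
For $|y|\ge\beta$, Eq.~\eqref{reduced} follows from Eq.~\eqref{bps}. On the plateau, its left side is $2r_1j/\beta-j^2=\frac\kappa2V(\phi_1)$, as required. The functions $\bar\phi$, $\bar r$ and $\bar r_y$ are continuous, and
\begin{equation}\label{rmin}
\min\bar r=\bar r(0)=r_1\Big(1-\frac{\kappa W^2}{4W_\phi^2}\Big)\Big|_{\phi_1}>0 .
\end{equation}

Equations~\eqref{ansatz} and \eqref{profile} thus define collision data with $z_0=\zeta_0/\gamma$ and $b=\beta/\gamma$. For well-separated kinks they differ from the superposition only by the exponentially small tails. Since $|W|/W_\phi\le2/3$ on $[0,1)$, every $\zeta_1\ge0$ is allowed when $\kappa<9$. In that case every $z_0\ge4/3$ is realized at every velocity.

\subsection{An a priori bound}
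The following lemma is an extension principle in the spirit of those for spherical collapse~\cite{Dafermos2005,Kommemi2013}. Unlike Ref.~\cite{Dafermos2005}, it needs no lower bound on the potential. The point is that the constraints let $\phi$ grow only logarithmically with $r$ and $r_w$, while the nonlinearity carries a factor $r^{-2}$.

\begin{lemma}\label{lem}
Let $\Psi$ solve Eqs.~\eqref{wave} and \eqref{null} on a rectangle $Q=[u_0,u_1)\times[w_0,w_1)$ with sides at most $M$. Suppose that $|\sigma|,|\phi|\le M$ on the edges $u=u_0$ and $w=w_0$, that $|\sigma_w(u_0,w_0)|\le M$, and that $\sigma\ge-M$ on $Q$. Then $|\Psi|\le C$ on $Q$, where $C$ depends only on $M$ and $\kappa$.
\end{lemma}

\begin{proof}
It suffices to prove the bound on each compact subrectangle with the same past corner. On such a rectangle put
\begin{equation*}
\Phi=2+\max|\phi|,\quad s=\sigma+M\ge0,\quad q=\sigma_w,
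\end{equation*}
and $q_0(w)=q(u_0,w)$. Since $V$ has degree six, integrating Eq.~\eqref{wave} in $u$ gives
\begin{equation}\label{q1}
|q(u,w)|\le|q_0(w)|+C\Phi^6 .
\end{equation}
By the convexity of $r$, the sign of $q$ can only change from negative to positive as $w$ increases. Therefore
\begin{equation}\label{q2}
\int_{w_0}^w|q|\,\dd w'\le s(u,w)+2M,\qquad \int|q_0|\,\dd w\le4M .
\end{equation}

The first constraint in Eq.~\eqref{null} is $q_w+q^2=\frac\kappa4\phi_w^2$. The inequality of arithmetic and geometric means gives
\begin{align}
\frac{\sqrt\kappa}2|\phi_w|&\le\frac12\bigg(\frac{q_w+q^2}{\sqrt{1+q^2}}+\sqrt{1+q^2}\bigg)\nonumber\\
&\le\frac12\pd_w\arsinh q+1+|q| .
\end{align}
We integrate from $w_0$ to $w$, and use Eqs.~\eqref{q1} and \eqref{q2} together with $|\arsinh q|\le\ln(1+2|q|)$. As $\ln\Phi\ge\ln2$, the result is
\begin{equation}
1+|\phi(u,w)|\le C\big[s(u,w)+\ln\Phi+\ln(1+|q_0(w)|)\big].
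\end{equation}

Now $s^5\ee^{-2s}$ is bounded for $s\ge0$, and $\ln^5(1+|q_0|)\le C|q_0|$. Since $V_\phi$ has degree five,
\begin{equation}
|\phi_{uw}|\le C\ee^{-2s}(1+|\phi|)^5\le C\big[(\ln\Phi)^5+|q_0(w)|\big].
\end{equation}
Integration in $u$ and $w$ yields $\Phi\le C+C(\ln\Phi)^5$, so $\Phi\le C$. Then $\sigma_{uw}$ is bounded by Eq.~\eqref{wave}, and so is $\sigma$.
\end{proof}

We also need a standard fact about the Volterra operator $KD(p,p')=L\int_0^p\int_0^{p'}D$, acting on bounded functions on $[0,m]^2$. Iteration gives
\begin{equation}\label{volterra}
\|K^n\|\le(Lm^2)^n/(n!)^2 .
\end{equation}
In particular, a bounded function with $0\le D\le KD$ vanishes.

\section{Results}
\label{result}

\subsection{Spacetime response to kink collisions}
Our first result holds for every coupling, velocity and separation. We write $u_+=\max(u,0)$ and $w_+=\max(w,0)$. Constants may now depend on the data.

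\begin{theorem}\label{thm1}
Take any collision data, and let $0\le t<T$ be the largest strip on which the solution exists.

(i) If $T<\infty$, there is a $z_*$ such that $\ee^{-A}\le C(T-t)$ on the cone $|z-z_*|\le T-t$. The line $z=z_*$ then has infinite proper length, and the two null rays ending at $(T,z_*)$ have infinite affine length.

(ii) If $T=\infty$, then on the whole half-plane $t\ge0$
\begin{equation}\label{bounds}
|\phi|+|R|\le C,\qquad C^{-1}\le(1+u_+)(1+w_+)\,\ee^A\le C,
\end{equation}
and every timelike curve has proper length at most $C$. The horizon values
\begin{equation}
\psi(u)=\lim_{w\to\infty}\phi,\qquad \rho(u)=\lim_{w\to\infty}r/w>0
\end{equation}
exist. As $u,w\to\infty$, the field $\phi$ has a limit $\phi_\infty$, and
\begin{equation}\label{sumrule}
\frac{\ee^{-A}}{uw}\to a=\frac\kappa4\int_{-b}^\infty\rho\,\psi_u^2\,\dd u,\qquad 0<a<\infty .
\end{equation}
In particular, $\ee^A\sim1/(at^2)$ at every fixed $z$.
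\end{theorem}

\begin{proof}[Proof of (i)]
Suppose that $r$ has a positive lower bound on the strip. Apply Lemma~\ref{lem} to the null rectangles with bottom vertex $(t,z)=(0,z_1)$ and top vertex $(T,z_1)$, where $|z_1|\le b+T$. Their past edges lie in a compact subset of $t\le T/2$, so one value of $M$ serves for all of them. Thus $\Psi$ is bounded for $|z|\le b+T$, and it is explicit elsewhere. The solution then extends beyond $T$, which is a contradiction.

Since $r\ge\ee^{-A_{\rm M}}$ in the explicit regions, there are points $(t_n,z_n)\to(T,z_*)$ at which $r\to0$. Let $B$ be the maximum of $r(0,z)$ over $|z-z_*|\le T+1$, and put $g=r-B(1-t/T)$. This function is convex along null lines, is nonpositive on that initial interval, and tends to zero at $(t_n,z_n)$. Passing to the limit along the null segments that join these points to $t=0$, we get $g\le0$ on both sides of the cone. Each interior point lies on a null segment from the base to a side, so $g\le0$ on the whole cone. The proper length $\int\dd t/r$ and the affine lengths $\int\dd t/r^2$ therefore diverge.
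\end{proof}

\begin{proof}[Proof of (ii)]
\emph{Step 1: the horizons.} On $u=-b$ the solution is the antikink, for which
\begin{equation}\label{zetanull}
\zeta=\gamma z_0-\tfrac12\gamma(1+v)w+\tfrac12\gamma(1-v)u .
\end{equation}
On this line $|r_u|\le k/2$, and $r/w\to\rho_0\equiv k\gamma(1+v)/2$ as $w\to\infty$. Convexity in $u$ gives
\begin{equation*}
r(u,w)\ge r(-b,w)-\tfrac12k(u+b).
\end{equation*}
Hence, for any $u_1>b$, the function $\tilde r=r/w$ has a positive lower bound on $[-b,u_1]\times[b,\infty)$.

After the transformation \eqref{mobius}, this region is a finite rectangle with bounded data on its past edges. By Lemma~\ref{lem}, $\tilde\Psi=(\ln\tilde r,\phi)$ is bounded there, and by Eq.~\eqref{wave} so is $\tilde\Psi_{uX}$. It follows that $\tilde\Psi_u$ converges uniformly as $X\to0$. So does $\tilde\Psi$, since it converges on $u=-b$. The limits $\rho$ and $\psi$ therefore exist, with $\rho(-b)=\rho_0$, $\rho_u(-b)=0$ and $\psi(-b)=-1$. The second constraint in Eq.~\eqref{null}, integrated in $u$, becomes
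\begin{equation}\label{flux}
\rho_u(u)=\frac\kappa4\int_{-b}^u\rho\,\psi_u^2\,\dd u' .
\end{equation}
The same argument applies at the left horizon $u=\infty$. In particular, $r\to\infty$ as $u\to\infty$ along $w=b$.

\emph{Step 2: the flux cannot vanish.} By Eq.~\eqref{flux}, $\rho$ is convex and nondecreasing. If it were bounded, we would have $\rho\equiv\rho_0$ and $\psi\equiv-1$. These are the horizon values of the single antikink, continued to all $u$. Let $D$ be the norm of the difference between $\tilde\Psi$ for the collision and for the single antikink. It vanishes on $u=-b$ and on $X=0$. Both solutions are bounded on each rectangle of Step~1, so Eq.~\eqref{wave} gives
\begin{equation*}
D(u,X)\le L\int_{-b}^u\int_X^0D\,\dd X'\,\dd u'
\end{equation*}
for some $L$. By Eq.~\eqref{volterra}, $D=0$ for all $u\ge-b$ and $w\ge b$. However, the single antikink has $r\to\ee^{-A_{\rm M}}$ as $u\to\infty$ along $w=b$, contrary to Step~1. Thus $\rho$ is unbounded.

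\emph{Step 3: the point where the horizons meet.} On $u,w\ge b$, put $U=-1/u$ and $\hat r=r/(uw)$. Then $(\hat r,\phi)$ is a solution on the square $U,X\in[-1/b,0)$. By Step~1, it extends continuously to the closed square minus the corner $(0,0)$, with $\hat r>0$.

Suppose that $\hat r(U_n,X_n)\to0$ along some sequence. The sequence must tend to the corner. For fixed $U<0$ and large $n$, convexity gives
\begin{equation*}
\hat r(U,X_n)\le\frac{U_n-U}{U_n+1/b}\,\hat r(-1/b,X_n)+\hat r(U_n,X_n).
\end{equation*}
Since $\hat r(U,0)=\rho(u)/u$, the limit of this inequality is $\rho(u)\le\rho(b)$ for all $u\ge b$. This contradicts Step~2, so $\hat r$ has a positive lower bound.

Lemma~\ref{lem} now bounds $(\ln\hat r,\phi)$, and hence its mixed derivative, on the square. Integrating from the past edges shows that $(\ln\hat r,\phi)$ is continuous at the corner as well. This defines $\phi_\infty$ and $a=\hat r(0,0)\in(0,\infty)$. Moreover $a=\lim\rho/u=\lim\rho_u$, so Eq.~\eqref{flux} gives Eq.~\eqref{sumrule}.

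\emph{Step 4: the global bounds.} Steps 1 and 3 prove Eq.~\eqref{bounds} for $u,w\ge-b$, apart from a compact set where it holds by continuity. For $u\le-b$ it follows from Eq.~\eqref{boost}, because $w/2\le z+vt\le w$ there. The region $w\le-b$ is its mirror image. Finally, consider a timelike curve starting at $(0,z)$, say with $z\ge0$. By the Cauchy-Schwarz inequality, its length $\int\sqrt{\dd u\,\dd w}/r$ is at most
\begin{equation*}
C\bigg[\int_{-z}^\infty\frac{\dd u}{(1+u_+)^2}\int_z^\infty\frac{\dd w}{(1+w)^2}\bigg]^{1/2}=C .\qedhere
\end{equation*}
\end{proof}

No collision can therefore end in a curvature singularity that all observers reach in finite proper time. Either some observer lives forever, or the curvature is bounded. Part (ii) proves the $t^{-2}$ law observed in Ref.~\cite{He2026b}, where a horizon flux balance was also derived from the outgoing null constraint. Here Step~2 shows that the total flux is never zero, and Step~3 shows that it is finite.

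The proof also indicates why five dimensions are different. There, focusing shrinks the transverse scale factor, which enters both the curvature and the scalar equation. In MMSS gravity its role is played by $\ee^{\varphi/2}$, which tends to zero at the horizons. But the dilaton appears neither in $R=\kappa V$ nor in $\Box\phi=V_\phi$. The metric $-\dd U\dd X/\hat r^2$ and the field $\phi$ extend continuously to the horizons and to their intersection, while the dilaton diverges.

\subsection{Global existence}
We now exclude case (i) for the data of Sec.~\ref{data}.

\begin{theorem}\label{thm2}
The data \eqref{ansatz}, \eqref{profile} fall under case (ii) of Theorem~\ref{thm1} if
\begin{equation}\label{cond}
h(y)\equiv\bar r(y)-(1-v)\,y\,\bar r_y(y)>0\quad\text{for all }y\ge0 .
\end{equation}
For every $\kappa>0$ and every allowed $\zeta_1$, this holds for all $v$ close enough to $1$. It also holds whenever
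\begin{equation}\label{simple}
\kappa\le2,\qquad \kappa z_0\sqrt{\frac{1-v}{1+v}}<3\Big(1-\frac\kappa5\Big).
\end{equation}
In particular, it holds for $\kappa\le0.5$, $z_0\le5$ and every $v\in[0,1)$.
\end{theorem}

\begin{proof}
By symmetry, take $z\ge0$. The left-moving ray through $(t,z)$ starts at $y=\gamma(t+z)$. At its starting point $\frac\kappa4|W(\bar\phi)|\ge\bar r_y\ge0$, so the initial slope of $r$ along the ray satisfies $\dot r-r'\ge-\gamma(1-v)\bar r_y$. A convex function lies above its tangent, and $\gamma t\le y$. Hence
\begin{equation}
r(t,z)\ge\bar r(y)-(1-v)\gamma t\,\bar r_y(y)\ge h(y).
\end{equation}
Under condition \eqref{cond}, $r$ has a positive lower bound on bounded sets, which rules out case (i). Since $y\bar r_y/\bar r$ is bounded, the condition holds for $v$ near $1$.

Now let $\kappa\le2$. The function $\bar r-ky$ decreases to $c-k\zeta_0$, where by Eq.~\eqref{bps}
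\begin{equation*}
c=\lim_{\zeta\to-\infty}(r_\K+k\zeta)=1-\frac\kappa4\int_{-\infty}^0\Big(W(\phi_\K)+\frac43\Big)r_\K\,\dd x .
\end{equation*}
For $p=\ee^{2x}\le1$ we have
\begin{equation*}
W(\phi_\K)+\frac43=\frac{4p^2(3+p)}{3(1+p)^3}\le p,\qquad r_\K\le\ee^{-kx}.
\end{equation*}
Thus $c\ge1-\kappa/[4(2-k)]\ge1-\kappa/5$. Equation~\eqref{rmin} gives $\bar r(0)\ge(1-A_{\rm M})(1-\kappa/9)\ge1-\kappa/5$ as well. Using $\bar r_y\le k$, we find
\begin{equation*}
h\ge v\bar r+(1-v)(\bar r-ky)\ge1-\frac\kappa5-(1-v)k\gamma z_0 ,
\end{equation*}
which is positive under condition \eqref{simple}.
\end{proof}

\subsection{Scattering outcomes and resonance windows}
The outcome of a collision is usually read from $\phi(t,0)$, which returns to the vacuum $+1$ when the pair escapes. We therefore call $\{v:\phi_\infty(v)>0\}$ the \emph{escape set}. Any other threshold in $(-1,1)$ gives the same conclusions below. A \emph{bounce} is a passage of $\phi(t,0)$ from above $1/2$ to below $-1/2$. We write $\tau(v)=\int_0^\infty\ee^{A(t,0)}\dd t$ for the total proper time at the center.

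We vary $v$ with the profiles \eqref{profile} fixed, that is, at fixed $\gamma z_0$. If condition \eqref{cond} holds at one velocity $v_1$, it holds at all larger ones. For $\kappa\le0.5$ and $\gamma z_0\le5$ we may take $v_1=0$.

\begin{theorem}\label{thm3}
Fix $\kappa>0$, the profiles \eqref{profile}, and a velocity $v_1<1$ satisfying condition \eqref{cond}.

(a) The functions $\phi_\infty(v)$ and $\gamma\tau(v)$ are real analytic on the closed interval $[v_1,1]$.

(b) The curvature and the number of bounces are bounded uniformly in $v\in[v_1,1)$.

(c) As $v\to1$, $\phi(t,0)$ stays within $O(1-v)$ of a decreasing function for all $t\ge0$, and
\begin{equation}\label{frozen}
\phi_\infty(v)=-2-\phi_1-(1-\phi_1^2)\int_0^\beta\frac{\dd y}{\bar r}+O(1-v).
\end{equation}

(d) The escape set in $[v_1,1)$ is a finite union of intervals, and it stays away from $v=1$.
\end{theorem}

\begin{proof}
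Outside the region $\Omega=\{u,w\ge-b,\ t\ge0\}$ the solution is explicit, with $|\phi|<1$. On $\Omega$ we introduce coordinates $\xi=f(w)$ and $\eta=f(u)$, where
\begin{equation*}
f(w)=\begin{cases}\gamma w,&|w|\le b,\\ \beta+\frac12(1+v)(\gamma w-\beta),&w\ge b.\end{cases}
\end{equation*}
Thus $\dd w=\gamma^{-1}J(\xi)\,\dd\xi$, with $J=1$ for $\xi<\beta$ and $J=2/(1+v)$ for $\xi>\beta$. The region becomes $\{\xi,\eta\ge-\beta,\ \xi+\eta\ge0\}$, which is independent of $v$.

Put $\bar\Psi=(\ln\bar r,\bar\phi)$. On the edge $\eta=-\beta$, Eq.~\eqref{zetanull} reduces to $\zeta=\zeta_0-\xi$, so $\Psi=\bar\Psi(\xi)$ there. The other edge is its mirror image. On the initial segment, $\Psi=\bar\Psi(y)$ and $\dot\Psi=\gamma v\Pi(y)$, where
\begin{equation*}
\Pi(y)=-\frac1{\bar r(y)}\Big(\frac\kappa4W(\phi_1),\ W_\phi(\phi_1)\Big).
\end{equation*}
The free wave with these data is $\Psi^0=(\sigma^0,\phi^0)=F(\xi)+F(\eta)$, with
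\begin{equation}\label{free}
F(\xi)=\begin{cases}\frac12\bar\Psi(\xi)+\frac v2\int_0^\xi\Pi\,\dd y,&|\xi|\le\beta,\\[2pt] \bar\Psi(\xi)-F(-\beta),&\xi\ge\beta.\end{cases}
\end{equation}
By Eq.~\eqref{wave}, the remainder $\Delta=(\Delta_1,\Delta_2)=\Psi-\Psi^0$ satisfies $\Delta=G(v,\Delta)$, where
\begin{multline}\label{fixed}
G(v,\Delta)=(1-v^2)\iint\ee^{-2\sigma^0-2\Delta_1}N(\phi^0+\Delta_2)\\
\times J(\xi')J(\eta')\,\dd\xi'\dd\eta' .
\end{multline}
The integral runs over the part of $\Omega$ with $\xi'\le\xi$ and $\eta'\le\eta$.

Let $\bar\Omega$ be the compact set obtained by adding the points with $\xi=\infty$ or $\eta=\infty$, and let $E=C(\bar\Omega;\mathbb R^2)$. The field $\phi^0$ is continuous on $\bar\Omega$. The weight obeys $\ee^{-2\sigma^0}\le C\bar r(\xi)^{-2}\bar r(\eta)^{-2}$, which is integrable because $\bar r\sim k\xi$. Moreover, $\Psi^0$ is affine in $v$ with a bounded coefficient, and $N$ is a polynomial. Hence $G$ is a real analytic map from $(-1,\infty)\times E$ to $E$.

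Use $\int_{-\beta}^\xi\bar r^{-2}\dd y$ and $\int_{-\beta}^\eta\bar r^{-2}\dd y$ as integration variables. They have finite ranges, so the estimate \eqref{volterra} applies. It shows that $G(v,\cdot)$ has at most one fixed point, and that $1-\pd_\Delta G$ is always invertible on $E$.

A fixed point exists for every $v\in[v_1,1]$. For $v<1$, Theorems~\ref{thm1} and \ref{thm2} show that $\Delta$ is bounded, and Eq.~\eqref{fixed} then puts it in $E$. For $v=1$, it is $\Delta=0$. By uniqueness and the analytic implicit function theorem, $v\mapsto\Delta$ is an analytic map from $[v_1,1]$ to $E$. This proves (a), since
\begin{equation*}
\phi_\infty=(\phi^0+\Delta_2)(\infty,\infty),\qquad \gamma\tau=\int_0^\infty\ee^{-\sigma(\xi,\xi)}J\,\dd\xi .
\end{equation*}

It also follows that $\phi$ is continuous on the compact set $[v_1,1]\times\bar\Omega$. Hence $\phi$ and $R$ are uniformly bounded. By uniform continuity, the diagonal $\xi=\eta$ can be divided into a fixed number of intervals on each of which $\phi$ varies by less than $1$, for every $v$. No bounce fits inside one interval, and (b) follows.

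Near $v=1$ we have $\|\Delta\|=O(1-v)$. By Eq.~\eqref{free}, $\phi^0(\xi,\xi)$ decreases from $\phi_1$ to $-2-\phi_1-v(1-\phi_1^2)\int_0^\beta\dd y/\bar r$. This proves (c). In particular $\phi_\infty(1)<-2$. The analytic function $\phi_\infty$ is thus negative near $v=1$ and has only finitely many zeros in $[v_1,1]$, which proves (d).
\end{proof}

In flat spacetime, the time between the two bounces in the $n$th two-bounce window grows linearly with $n$~\cite{Campbell1983}. An infinite sequence of windows thus needs unlimited time, and gravity allows only the time $\tau(v)$. This cutoff is distinct from the damping by quasi-bound states proposed in Ref.~\cite{He2026}, and its proof uses no information about the linear spectrum.

For well-separated kinks, $\phi_1\to1$ and the limit in Eq.~\eqref{frozen} tends to $-3$. This is the free-passage value of Giblin et al.~\cite{Giblin2010}. In flat spacetime it is reached only briefly before the field rolls back. Here $\tau=O(1/\gamma)$, so the field has no time to do so, and free passage becomes exact on the whole future of the collision as $v\to1$.

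\section{Conclusions}
\label{conclusion}
We have determined the global behavior of $\phi^4$ kink-antikink collisions in MMSS gravity whenever the solution exists for all conformal times. At any coupling and velocity, the curvature is then uniformly bounded, the proper time is finite, and the conformal factor decays as $1/(at^2)$, with $a$ given by Eq.~\eqref{sumrule}. For our exact initial data, global existence holds throughout the parameter range of Ref.~\cite{He2026} and at all higher velocities. It also holds for fast collisions at arbitrarily strong coupling.

The finite lifetime changes the scattering problem. The outcome is analytic in the velocity, so only finitely many escape windows exist. The pair also fails to re-emerge when the velocity is close to that of light.

Some questions remain open. When condition \eqref{cond} fails, as it does for slow and widely separated kinks, we have not decided whether case (i) of Theorem~\ref{thm1} occurs, and in that case we do not follow the solution beyond $T$. Our theorems concern data that satisfy the constraints exactly, and not the approximate superposition itself. The proofs also give no numerical values for the number of windows or for the upper velocity. Both could be measured with the method of Ref.~\cite{He2026b}.

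\end{document}
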